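\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Landau equation near a Maxwellian]{The Landau equation near a Maxwellian
as a perturbation of the Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Guo and Hwang on global solutions of the
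Landau--Coulomb equation in a periodic box, for data close to a Maxwellian in a weighted
$L^\infty$ norm. One local estimate, obtained by an $L^2$ comparison with the constant
coefficient Kolmogorov equation, gives the $L^\infty$ bound, the H\"older bound and the bound
on the velocity gradient together. Neither De Giorgi--Moser theory nor $S_p$ theory is used.
Uniqueness comes from the Fourier transform of the same equation, and holds among all bounded
weak solutions. Existence, uniqueness and decay require no regularity of the data.
\end{abstract}
\maketitle

\section{Introduction}

The Landau equation with Coulomb potential, for $x\in\T^3=[-\pi,\pi]^3$ and $v\in\R^3$, is
$YF=Q(F,F)$, where $Y=\partial_t+v\cdot\nabla_x$ and
\begin{equation}\label{Q}
Q(G,F)=\nabla\cdot(\sigma_G\nabla F-\beta_GF)
=\partial_{ij}(\sigma_G^{ij}F)-2\partial_i(\beta^i_GF).
\end{equation}
Unlabelled derivatives and all convolutions act on $v$, and
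\[
\sigma_G=\phi*G,\qquad \beta_G=\nabla\cdot\sigma_G,\qquad
\phi(v)=\frac1{|v|}\Big(I-\frac{v\otimes v}{|v|^2}\Big).
\]
Since $\phi=D^2|v|$, we have $\beta_G=-2(v/|v|^3)*G$ and $\nabla\cdot\beta_G=-8\pi G$.
Let $\mu=e^{-|v|^2}$ and $\sigma=\sigma_\mu$. Writing $F=\mu+\sqrt\mu f$ gives
\begin{equation}\label{landau}
Yf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
with $\Gamma(g,f)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu f)$ and
$Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)$. Let $\bP$ be the orthogonal projection of
$L^2(\R^3)$ onto $\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$. We always assume that
the perturbation carries no mass, momentum or energy:
\begin{equation}\label{cons}
\int_{\T^3}\bP f_0\,dx=0.
\end{equation}
For a bounded $g$, put $u=\sqrt\mu g$ and $G=\mu+u$, and define
\begin{equation}\label{Abar}
\bar A_gf=\nabla\cdot(\sigma_G\nabla f)+a_g\cdot\nabla f,\qquad a_g=-\beta_u-2\sigma_uv .
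\end{equation}

With $w=1+|v|$, the norms on $\T^3\times\R^3$ are $\|f\|_{p,\vt}=\|w^\vt f\|_{L^p}$ and
\[
\|f\|_{\sigma,\vt}^2=\iint w^{2\vt}\big[\nabla f\cdot\sigma\nabla f+(v\cdot\sigma v)f^2\big],
\qquad
\cE_\vt(f(t))=\frac12\|f(t)\|_{2,\vt}^2+\int_0^t\|f\|_{\sigma,\vt}^2\,ds .
\]
The index $\vt=0$ is omitted. Single bars and $\langle\cdot,\cdot\rangle$ refer to integration
in $v$ alone, and $(\cdot,\cdot)$ to integration in $(x,v)$. We set
$\Omega=(0,\infty)\times\T^3\times\R^3$. The positive constants $c$, $C$ are absolute unless a
dependence is indicated.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{landau} is a function $f\in L^\infty(\Omega)$, with
$\int_0^t\|f\|_\sigma^2\,ds<\infty$ for every $t$, such that for all
$\varphi\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$
\[
(f_0,\varphi(0))+\int_0^\infty\big[(f,Y\varphi)+(\Gamma(f,f)-Lf,\varphi)\big]\,dt=0 .
\]
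\end{definition}

\begin{theorem}[Main result]\label{main}
There is $\eps_0>0$ such that the following holds whenever $f_0$ satisfies \eqref{cons} and
$\|f_0\|_{\infty,7}\le\eps_0$.
\begin{enumerate}
\item Equation \eqref{landau} has exactly one weak solution $f$, and $f\in C([0,\infty);L^2)$.
\item If $\mu+\sqrt\mu f_0\ge0$, then $\mu+\sqrt\mu f(t)\ge0$ for all $t\ge0$.
\item For all $\vt\ge0$, $\vt_0\in\N$ and $t\ge0$,
\begin{align}
\cE_\vt(f(t))&\le C_\vt\,\cE_\vt(0),\label{m1}\\
\|f(t)\|_{2,\vt}&\le C_{\vt,\vt_0}\,\cE_{\vt+\vt_0/2}(0)^{1/2}(1+t/\vt_0)^{-\vt_0/2},\label{m2}\\
\|f(t)\|_{\infty,\vt}&\le C_{\vt,\vt_0}(1+t)^{-\vt_0}\|f_0\|_{\infty,\vt+\vt_0+5}.\label{m3}
\end{align}
If also $D_vf_0\in L^\infty$, and $f_{0t}:=-v\cdot\nabla_xf_0+\bar A_{f_0}f_0$ satisfies
$\|f_{0t}\|_{\infty,2}<\infty$, then
\begin{equation}\label{m4}
\|f\|_{C^{1/3}(\Omega)}+\|D_vf\|_{L^\infty(\Omega)}
\le C\big(\|f_{0t}\|_{\infty,2}+\|f_0\|_{\infty,7}\big).
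\end{equation}
\end{enumerate}
\end{theorem}

This contains the main theorem of Kim, Guo and Hwang \cite{KGH}, with their parameters equal to
$\vt'=7$, $l_0(\vt_0)=\vt_0+5$ and $\alpha=1/3$. They assume the bounds on $f_{0t}$ and $D_vf_0$
throughout. Their definition of a weak solution carries a weight $w^\vt$. This shrinks the class,
so uniqueness in it follows from (1), and our solution has the weighted bounds whenever the data
do, by \eqref{m1} and Remark~\ref{noloss}. They write the constant in \eqref{m1} as $C2^{2\vt}$,
with $C$ chosen after $\vt$. Remark~\ref{const} shows that this dependence cannot be removed.

Global solutions near $\mu$ were first constructed by Guo \cite{Guo} in Sobolev spaces of high
order. Other function spaces are treated in \cite{DLSS,CNY}. The proof in \cite{KGH} climbs from
$L^2$ to $L^\infty$ by Moser iteration, to $C^\alpha$ by De Giorgi's method \cite{GIMV}, and to
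$D_vf\in L^\infty$ by the variable coefficient $S_p$ estimates of \cite{PR}. Later work in bounded
domains also passes through estimates for $D_v^2f$ \cite{DGY,OW}.

These three stages can be replaced by one. Because $\phi\ge0$, a small bound on $\|g\|_\infty$
makes $\sigma_G$ a small \emph{relative} perturbation of the smooth matrix $\sigma$. Its
divergence in $v$ is bounded, however rough $g$ is. These two facts let us compare a solution,
at every scale, with a solution of the Kolmogorov equation $Yy=\Delta y$.

We freeze $g$, as in \cite{KGH}, and study
\begin{equation}\label{lin}
Yf+Lf=(I-\bP)\Gamma(g,f),\qquad f(0)=f_0,\qquad \|g\|_{L^\infty(\Omega)}\le\eps .
\end{equation}
The projection has no effect when $g=f$. We insert it because $\Gamma(g,f)$ need not conserve
momentum and energy when $g\ne f$. Throughout, $\eps$ is a small absolute constant, which we
decrease finitely many times. In the next three theorems, $f_0\in L^2$ satisfies \eqref{cons} and
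$f$ is the solution of \eqref{lin} given by Lemma~\ref{exist}.

\begin{theorem}\label{thmL2}
The estimates \eqref{m1} and \eqref{m2} hold.
\end{theorem}

This step is classical in spirit. We use a compensating function in the sense of Kawashima
\cite{Kaw}, and exchange weight for decay as in Strain and Guo \cite{SG}.

\begin{theorem}\label{thmLinf}
The estimate \eqref{m3} holds, also for $\vt_0=0$.
\end{theorem}

\begin{theorem}\label{thmHolder}
If $\|f_0\|_\infty\le\eps$ and $D_vf_0\in L^\infty$, then \eqref{m4} holds.
\end{theorem}

Both theorems follow from the local Lemma~\ref{lip}. Regularity for coefficients of small
oscillation goes back to Cordes \cite{Cor}, and our iteration is that of Campanato \cite{Cam} and
Caffarelli \cite{Caf}. Kinetic versions of it appear in \cite{DY,KLN}. The gradient bounds of
\cite{KLN} assume a modulus of continuity for the coefficients, whereas ours are only measurable
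in $(t,x)$. The normalization of $\sigma$ by a linear change of variables comes from
\cite{KGH,CSS}, and the extension of $f$ to negative times from \cite{KGH}.

\begin{theorem}\label{thmU}
Let $f_1,f_2$ be weak solutions of \eqref{landau} with the same data. If
$\|f_1\|_{L^\infty(\Omega)}\le\eps$, then $f_1=f_2$.
\end{theorem}

The argument in \cite{KGH} compares two small solutions. Here $f_2$ may be large and
$\mu+\sqrt\mu f_2$ may change sign, as Definition~\ref{def} allows. The closest earlier work is by
Wang \cite{Wang}, who uses an $L^2$ Hessian bound for the adjoint equation, and by Alonso,
Gualdani and Sun \cite{AGS}, who use norms of negative order. See \cite{DS} for the Boltzmann
equation. Our estimate \eqref{K1} is the dual of such a Hessian bound, which for constant
coefficients is due to Bouchut \cite{Bou}. In \cite{Wang,AGS} the small factor that closes the
argument comes from continuity of the solutions. We obtain it from velocity averaging
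\cite{GLPS}.

No result of \cite{KGH} is used below. Beyond textbook analysis, we need only J.-L.~Lions' form
of the Lax--Milgram lemma, Kolmogorov's fundamental solution, and the classical Dirichlet form
of $L$. Each is stated where it is used.

\section{Basic Estimates}

Let $u=\sqrt\mu g$ and $G=\mu+u$. Since $\mu^{-1/2}\nabla(\sqrt\mu f)=\nabla f-vf$, expanding
\eqref{Q} gives
\begin{equation}\label{Gamma}
\Gamma(g,f)=\nabla\cdot(\sigma_u\nabla f)+a_g\cdot\nabla f+\gamma_gf,\qquad
\gamma_g=v\cdot\sigma_uv-\tr\sigma_u+8\pi u .
\end{equation}
From $\phi(v)v=0$ we get $\beta_\mu=-2\sigma v$, and its divergence gives
$\tr\sigma=2v\cdot\sigma v+4\pi\mu$. Hence
\begin{equation}\label{Lparts}
\Gamma(\sqrt\mu,f)=\nabla\cdot(\sigma\nabla f)+(4\pi\mu-v\cdot\sigma v)f,\qquad
\Gamma(f,\sqrt\mu)=8\pi\mu f+K_0f,
\end{equation}
where $K_0f=\sqrt\mu\,\sigma_{\sqrt\mu f}:(4v\otimes v-2I)$. Thus \eqref{lin} reads
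\begin{equation}\label{lin2}
Yf=\bar A_gf+c_gf+K_gf,\qquad c_g=12\pi\mu-v\cdot\sigma v+\gamma_g,\qquad
K_gf=K_0f-\bP\Gamma(g,f).
\end{equation}
For a polynomial $p$, \eqref{Q} gives
\begin{equation}\label{mom}
\langle\Gamma(g,f),p\sqrt\mu\rangle=\int\sqrt\mu f\,(\sigma_u:D^2p+2\beta_u\cdot\nabla p)\,dv .
\end{equation}
If $g=f$ and $p\in\{1,v_i,|v|^2\}$, this vanishes after symmetrizing the double integral.
So $\bP\Gamma(f,f)=0$.

\begin{lemma}\label{coef}
Let $\|g\|_\infty\le\eps$.
\begin{enumerate}
\item[(a)] $\xi\cdot\sigma\xi\simeq w^{-3}(|\xi|^2+|\xi\times v|^2)$. In particular
$cw^{-3}I\le\sigma\le Cw^{-1}I$, $\det\sigma\simeq w^{-5}$ and $v\cdot\sigma v\simeq|v|^2w^{-3}$.
\item[(b)] $|\sigma^{-1/2}\sigma_u\sigma^{-1/2}|+w^{1/2}|\sigma^{-1/2}\beta_u|
+w^{1/2}|\sigma^{-1/2}a_g|+w|\gamma_g|\le C\eps$. Moreover $|c_g|\le C$ and
$c_g\le-cw^{-1}+Cw^{-3}$.
\item[(c)] If $A=\sigma(v_0)$ and $|v-v_0|\le1$, then at $v$
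\[
|A^{-1/2}\sigma_GA^{-1/2}-I|\le C(\eps+|v-v_0|),\qquad |A^{-1/2}\beta_G|+|A^{-1/2}a_g|\le C .
\]
\item[(d)] $|K_gf|\le C\mu^{1/4}\,|\mu^{1/4}f|_2$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We prove this for $\sigma_m$ with $m=\mu$ or $m=\sqrt\mu$, starting from
\[
\xi\cdot\sigma_m(v)\xi=\int|\xi\times(v-v')|^2\,|v-v'|^{-3}m(v')\,dv' .
\]
On $|v'|\le1$ we have $|v-v'|\le w$, and the cross term in the square is odd in $v'$. This gives
the lower bound. On $|v-v'|\ge w/2$ the integrand is at most
$Cw^{-3}(|\xi\times v|^2+|\xi|^2|v'|^2)m(v')$. On the remaining region $|v'|\ge w/2-1$, so its
contribution is $|\xi|^2$ times a Gaussian factor in $w$. This gives the upper bound.

(b) Since $\phi\ge0$, we have $\pm\sigma_u\le\eps\sigma_{\sqrt\mu}\le C\eps\sigma$. Also
$|\beta_u|\le C\eps|v|^{-2}*\sqrt\mu\le C\eps w^{-2}$. The rest follows from (a), which gives
$|\sigma^{-1/2}|\le Cw^{3/2}$ and $|\sigma^{1/2}v|\le Cw^{-1/2}$.

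(c) As $|\nabla\mu|\le C\sqrt\mu$, the same comparison gives
$|\nabla(\xi\cdot\sigma\xi)|\le C\xi\cdot\sigma\xi$. Therefore
$\xi\cdot\sigma(v)\xi=(1+O(|v-v_0|))\,\xi\cdot A\xi$. Now use (b) and $\beta_\mu=-2\sigma v$.

(d) Apply the Cauchy--Schwarz inequality to $\sigma_{\sqrt\mu f}$ and to \eqref{mom}.
\end{proof}

By (a) and the Poincar\'e inequality on $\{|v|<2\}$,
\begin{equation}\label{norm}
|f|_{\sigma,\vt}^2\simeq_\vt\int w^{2\vt}\big(|\sigma^{1/2}\nabla f|^2+w^{-1}f^2\big)\,dv .
\end{equation}
Hence $|\bP f|_\sigma\simeq|\bP f|_2\le C|f|_\sigma$, and by (b) and (d)
\begin{equation}\label{bil}
|\langle Lf,h\rangle|\le C|f|_\sigma|h|_\sigma,\qquad
|\langle\Gamma(g,f),h\rangle|\le C\eps|f|_\sigma|h|_\sigma .
\end{equation}

\begin{lemma}[\cite{DL,Guo}]\label{coer}
$L$ is symmetric, $L\bP=0$, and $\langle Lf,f\rangle\ge c|(I-\bP)f|_\sigma^2$.
\end{lemma}

\begin{proof}
We recall the argument. Classically, $L$ is the symmetric operator with Dirichlet form
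\[
\langle Lf,f\rangle=\frac12\iint\big|\phi(v-v')^{1/2}\big(\nabla h(v)-\nabla h(v')\big)\big|^2
\mu(v)\mu(v')\,dv\,dv',\qquad h=f/\sqrt\mu,
\]
which vanishes exactly for $f\in\cN$. By \eqref{Lparts} this form equals $|f|_\sigma^2-B(f)$, where
$B(f)=\langle12\pi\mu f+K_0f,f\rangle$ is weakly continuous by Rellich's theorem. Suppose that
$|f_n|_\sigma=1$, $\bP f_n=0$ and $\langle Lf_n,f_n\rangle\to0$. A weak limit $f$ then has
$B(f)=1\ge|f|_\sigma^2$. So $0\ne f\in\cN$, which contradicts $\bP f=0$.
\end{proof}

We need two facts about the Kolmogorov equation. In the first, $\Pi_R$ denotes the projection
onto velocity frequencies $|\xi|\le R$.

\begin{lemma}\label{kol}
Let $A>0$ be a constant symmetric matrix, $\tilde\partial=A^{1/2}\nabla$ and $0<\tau\le1$. Let
$\|\cdot\|$ be the norm of $L^2((0,\tau)\times\T^3\times\R^3)$. For $H_2,H_1,H_0\in L^2$, the problem
\[
Yy-\tilde\partial_i\tilde\partial_iy
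=\tilde\partial_i\tilde\partial_jH_2^{ij}+\tilde\partial_iH_1^i+H_0,\qquad y(0)=0,
\]
has a unique distributional solution in $L^2$, and
\begin{align}
\|y\|&\le2\|H_2\|+\tau^{1/2}(\|H_1\|+\|H_0\|),\label{K1}\\
\|\Pi_Ry\|&\le C(\tau R^2)^{1/6}(\|H_2\|+\|H_1\|+\|H_0\|)\qquad\text{if }A=I,\ R\ge1.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
Let $(k,\xi)$ be dual to $(x,v)$. Along each line $\xi(t)=\xi_0-tk$ the problem is the ordinary
differential equation $\hat y'+q\hat y=\hat H$, $\hat y(0)=0$, where
\[
q(t)=\xi(t)\cdot A\xi(t),\qquad |\hat H|\le q|\hat H_2|+q^{1/2}|\hat H_1|+|\hat H_0| .
\]
Put $\Lambda(t,s)=q(s)\exp(-\int_s^tq)$. Then $\int_0^t\Lambda(t,s)\,ds\le1$, so Duhamel's formula
and the Cauchy--Schwarz inequality give
\[
|\hat y(t)|\le\Big(\int_0^t\Lambda(t,s)|\hat H_2(s)|^2ds\Big)^{1/2}
+\|\hat H_1\|_{L^2(0,\tau)}+\|\hat H_0\|_{L^2(0,\tau)} .
\]
The inequality $\int_0^1|a+\rho b|^2d\rho\ge|a|^2/4$ shows that
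$\Lambda(t,s)\le q(s)e^{-(t-s)q(s)/4}$. Hence $\int_s^\tau\Lambda\,dt\le4$ and
$\Lambda\le2/(t-s)$. The first of these bounds and Plancherel's theorem prove \eqref{K1}.

For \eqref{K2} it suffices to show $\int_J\Lambda\,dt\le8/n$, where
$J=\{t\in(s,\tau):|\xi(t)|\le R\}$ and $n=(\tau R^2)^{-1/3}$. We may assume $n\ge2$. If
$|\xi(s)|\le nR$, the integral is at most $\tau n^2R^2=1/n$. If $|\xi(s)|>nR$ and $J$ is not empty,
then $k\ne0$, $|J|\le2R/|k|$, and $t-s\ge(n-1)R/|k|$ on $J$. The integral is then at most
$4/(n-1)\le8/n$.
\end{proof}

The second fact is interior smoothness. With $Q_r=(-r^2,0)\times B_{r^3}\times B_r$,
\begin{equation}\label{smooth}
Yy=\Delta y\ \text{ in }Q_{1/2}\quad\Longrightarrow\quad
\|y\|_{C^2(Q_{1/4})}\le C\|y\|_{L^2(Q_{1/2})}.
\end{equation}
Indeed, the fundamental solution of $Y-\Delta$ \cite{Kol} is
\[
c\,\tau^{-6}\exp\Big(-\frac{|v-v'|^2}{4\tau}-\frac{3|x-x'-\tau(v+v')/2|^2}{\tau^3}\Big)1_{\tau>0},
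\qquad\tau=t-t',
\]
which is smooth off the diagonal. Take a cutoff $\zeta$ equal to $1$ on $Q_{3/8}$ and vanishing near
the bottom and the sides of $Q_{1/2}$. Then
$(Y-\Delta)(\zeta y)=y(Y\zeta+\Delta\zeta)-2\nabla\cdot(y\nabla\zeta)$ is supported away from
$Q_{1/4}$, and integrating it against the kernel gives \eqref{smooth}.

\section{Maximum Principle}

Let $\cV$ be the Hilbert space with squared norm $\|f\|_2^2+\|f\|_\sigma^2$. The first two lemmas
are the standard variational theory of kinetic equations; compare \cite{Deg}.

\begin{lemma}\label{chain}
If $y\in L^2(0,T;\cV)$ and $Yy\in L^2(0,T;\cV')$, then $y\in C([0,T];L^2)$ and
\[
\tfrac{d}{dt}\|y\|_2^2=2(Yy,y),\qquad \tfrac{d}{dt}\|y_+\|_2^2=2(Yy,y_+).
\]
\end{lemma}

\begin{proof}
Mollify in $x$ and multiply by a cutoff $\chi(v/n)$. These operations commute with $Y$ and converge
strongly to the identity on $\cV$ and on $\cV'$. The resulting functions $y_n$ have
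$v\cdot\nabla_xy_n\in L^2$, so $\partial_ty_n\in L^2(0,T;\cV')$. The usual chain rule gives both
identities for $y_n$, since the transport term integrates to zero. The first identity, applied to
$y_n-y_m$, shows that $y_n$ is Cauchy in $C([0,T];L^2)$. Let $n\to\infty$.
\end{proof}

By Lemma~\ref{coef}, the operators $\bar A_g$, $c_g$, $K_g$ are bounded from $\cV$ to $\cV'$, the
last two are bounded on $L^2$, and
\begin{equation}\label{gard}
(\bar A_gy,y)\le-c\|y\|_\cV^2+C\|y\|_2^2 .
\end{equation}

\begin{lemma}\label{exist}
For $f_0\in L^2$, problem \eqref{lin} has a unique solution $f\in L^2_{\rm loc}([0,\infty);\cV)$.
It lies in $C([0,\infty);L^2)$, and \eqref{cons} persists for all time.
\end{lemma}

\begin{proof}
Lions' lemma \cite[Chapter III]{Lions} says the following. Let $\mathcal H$ be a Hilbert space and
$\mathcal D\subset\mathcal H$ a subspace with a stronger norm. Let $B$ be bilinear on
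$\mathcal H\times\mathcal D$, continuous in its first argument, with
$B(\varphi,\varphi)\ge c\|\varphi\|_{\mathcal D}^2$. Then every continuous linear form on
$\mathcal D$ equals $B(y,\cdot)$ for some $y\in\mathcal H$.

Take $\mathcal H=L^2(0,T;\cV)$, and $\mathcal D=C_c^\infty([0,T)\times\T^3\times\R^3)$ with squared
norm $\|\varphi\|_{\mathcal H}^2+\|\varphi(0)\|_2^2$. Take the linear form $(f_0,\varphi(0))$ and
\[
B(y,\varphi)=\int_0^T\big[-(y,Y\varphi)+((\lambda-\bar A_g-c_g-K_g)y,\varphi)\big]\,dt .
\]
By \eqref{gard}, $B$ is coercive for large $\lambda$, and $f=e^{\lambda t}y$ solves \eqref{lin2}.
Lemma~\ref{chain} gives continuity and, with Gronwall's inequality, uniqueness. Testing \eqref{lin}
with elements of $\cN$ gives the last claim.
\end{proof}

Suppose $y\in L^2(0,T;\cV)$ solves $Yy=\bar A_gy+\tilde cy+h$, with $|\tilde c|\le C$ and
$h\in L^2$. Since $(\bar A_gy,y_+)=(\bar A_gy_+,y_+)$, Lemma~\ref{chain} and \eqref{gard} give the
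weak maximum principle
\begin{equation}\label{mp}
\tfrac{d}{dt}\|y_+\|_2^2\le C\|y_+\|_2^2+2(h,y_+).
\end{equation}

\begin{lemma}\label{growth}
For $\vt\ge2$, the solution of \eqref{lin} satisfies
$\|f(t)\|_{\infty,\vt}\le C_\vt e^{C_\vt t}\|f_0\|_{\infty,\vt}$.
\end{lemma}

\begin{proof}
Let $\psi=\|f_0\|_{\infty,\vt}\,e^{\lambda t}(1+|v|^2)^{-\vt/2}\in\cV$ and $e=(|f|-\psi)_+$, so
that $e(0)=0$. By Lemma~\ref{coef},
\[
|(\bar A_g+c_g)\psi|\le C_\vt\psi,\qquad |K_gf|\le C_\vt\psi+C\mu^{1/4}|e|_2 .
\]
Each of $y=\pm f-\psi$ solves $Yy=\bar A_gy+c_gy+h$ with $h=\pm K_gf+(\bar A_g+c_g-\lambda)\psi$.
For $\lambda=2C_\vt$ we have $h\le C\mu^{1/4}|e|_2$. Adding \eqref{mp} for the two signs gives
$\frac{d}{dt}\|e\|_2^2\le C\|e\|_2^2$. Hence $e=0$.
\end{proof}

\section{$L^2$ decay}

In this section $f$ solves \eqref{lin}. By Lemma~\ref{coer} and \eqref{bil},
\begin{equation}\label{micro}
\tfrac{d}{dt}\|f\|_2^2+c\|(I-\bP)f\|_\sigma^2\le C\eps\|f\|_\sigma^2 .
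\end{equation}
The missing dissipation of $\bP f$ comes from the transport term.

\begin{lemma}\label{macro}
There is a function $\eta(t)$ with $|\eta|\le C\|f\|_2^2$ and
$\eta'\ge c\|f\|_\sigma^2-C\|(I-\bP)f\|_\sigma^2$.
\end{lemma}

\begin{proof}
For $0\ne k\in\mathbb Z^3$, let $M$ be multiplication by $v\cdot k/|k|$. Let $\bP_0$ be the
orthogonal projection onto the span of $\sqrt\mu$, and set $S_k=[\bP+\kappa\bP_0,M]$. This operator
is skew-adjoint. It is a finite sum of terms $\langle\cdot,e\rangle e'$, where $e,e'$ are fixed
polynomials times $\sqrt\mu$, with coefficients bounded uniformly in $k$.

For $e\in\cN$ we have $\langle[\bP,M]Me,e\rangle=|(I-\bP)Me|_2^2$. This vanishes only for multiples
of $\sqrt\mu$, because $(v\cdot k)(b\cdot v+d|v|^2)$ lies in the span of $1,v_i,|v|^2$ only if
$b=0$ and $d=0$. For $e=\sqrt\mu$ we have $\langle[\bP_0,M]Me,e\rangle=|Me|_2^2>0$. So for a small
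$\kappa>0$,
\[
\operatorname{Re}\langle S_kMe,e\rangle\ge c|e|_2^2\qquad\text{on the complexification of }\cN .
\]
By rotation invariance, $\kappa$ and $c$ do not depend on $k$.

Let $h=-Lf+(I-\bP)\Gamma(g,f)$. The Fourier coefficients in $x$ satisfy
$\partial_t\hat f_k+i|k|M\hat f_k=\hat h_k$. Hence
$\eta=\sum_{k\ne0}|k|^{-1}\langle iS_k\hat f_k,\hat f_k\rangle$ obeys
\[
\eta'=2\operatorname{Re}\sum_{k\ne0}\big[\langle S_kM\hat f_k,\hat f_k\rangle
+|k|^{-1}\langle iS_k\hat h_k,\hat f_k\rangle\big].
\]
By \eqref{bil}, each moment $\langle h,e\rangle$ is bounded in $L^2(\T^3)$ by
$C(\|(I-\bP)f\|_\sigma+\eps\|f\|_\sigma)$. By \eqref{cons}, the zero mode of $\bP f$ vanishes.
Splitting $f=\bP f+(I-\bP)f$ in the first term and using Parseval's identity, we get
\[
\eta'\ge c\|\bP f\|_\sigma^2-C\big(\|(I-\bP)f\|_\sigma+\eps\|f\|_\sigma\big)\|f\|_\sigma .
\]
Young's inequality finishes the proof.
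\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL2}]
Choose $\kappa'$ small and then $\eps$ small. By \eqref{micro} and Lemma~\ref{macro}, the quantity
$E=\|f\|_2^2-\kappa'\eta\simeq\|f\|_2^2$ satisfies $E'+c\|f\|_\sigma^2\le0$.

Let $m=\min(w,n)^\vt$, so that $|\sigma^{1/2}\nabla m|\le C\vt\,mw^{-3/2}$. Applying
Lemma~\ref{chain} to $mf$ gives
\[
\frac12\frac{d}{dt}\|mf\|_2^2=\iint\big[-m^2\nabla f\cdot\sigma_G\nabla f
-2mf\nabla m\cdot\sigma_G\nabla f+m^2f\,(a_g\cdot\nabla f+c_gf+K_gf)\big].
\]
By Lemma~\ref{coef}(b),(d) and Young's inequality, the right side is at most
\[
-c\iint m^2\big(|\sigma^{1/2}\nabla f|^2+w^{-1}f^2\big)+C_\vt\iint m^2w^{-3}f^2
+C_\vt\|f\|_\sigma^2 .
\]
The smallness required of $\eps$ does not depend on $\vt$. Since
$C_\vt m^2w^{-3}\le\frac c2m^2w^{-1}+C'_\vt w^{-1}$, the middle term is absorbed by the other two.
Add a large multiple of the inequality for $E$, integrate in time, and let $n\to\infty$. Then
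$E_\vt=\|f\|_{2,\vt}^2+C_\vt E\simeq_\vt\|f\|_{2,\vt}^2$ satisfies
\[
E_\vt(t)+c_\vt\int_s^t\|f\|_{\sigma,\vt}^2\le E_\vt(s),\qquad 0\le s\le t .
\]
This proves \eqref{m1}. As $E_\vt$ is nonincreasing, \eqref{norm} gives
\[
(1+\tau)E_\vt(s+\tau)\le E_\vt(s)+C_\vt\int_s^{s+\tau}\|f\|_{\sigma,\vt+1/2}^2
\le C_\vt E_{\vt+1/2}(s).
\]
Applying this $\vt_0$ times with $\tau=t/\vt_0$ gives \eqref{m2}.
\end{proof}

\section{$L^2$--$L^\infty$ estimate}

\subsection{The local estimate}
The next lemma contains all the regularity theory that we need.

\begin{lemma}\label{lip}
There is $\delta>0$ with the following property. Let $u,\nabla u\in L^2(Q_1)$ and
\[
Yu=\nabla\cdot(a\nabla u)+b\cdot\nabla u+h,\qquad |a-I|+|\nabla\cdot a|+|b|\le\delta
\qquad\text{in }Q_1 .
\]
Then, with $N=\|u\|_{L^2(Q_1)}+\|h\|_{L^\infty(Q_1)}$,
\[
\|u\|_{C^{1/3}(Q_{1/2})}+\|\nabla u\|_{L^\infty(Q_{1/2})}\le CN .
\]
\end{lemma}

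\begin{proof}
Write $[u]_r=r^{-7}\|u\|_{L^2(Q_r)}$. Since $|Q_r|=r^{14}|Q_1|$, this is a quadratic mean. We regard
the unit ball in $x$ as a subset of $\T^3$.

\emph{Step 1. Approximation by an affine function of $v$.}
Testing the equation with $\zeta^2u$ for a cutoff $\zeta$, as Lemma~\ref{chain} permits, gives
$\|\nabla u\|_{L^2(Q_{1/2})}\le CN$. By Lemma~\ref{kol}, we can solve
\[
(Y-\Delta)u_*=\nabla\cdot\big(1_{Q_{1/2}}(a-I)\nabla u\big)+1_{Q_{1/2}}(b\cdot\nabla u+h),
\qquad u_*(-1/4)=0,
\]
with $\|u_*\|_{L^2(Q_{1/2})}\le C(\delta[u]_1+\|h\|_\infty)$. The difference $y=u-u_*$ satisfies
$Yy=\Delta y$ in $Q_{1/2}$. Let $\ell=p+q\cdot v$ with $p=y(0)$ and $q=\nabla y(0)$. For
$\lambda\le1/4$ we have $|t|+|x|+|v|^2\le3\lambda^2$ on $Q_\lambda$, so \eqref{smooth} gives
\[
|p|+|q|\le CN,\qquad
[u-\ell]_\lambda\le C\lambda^2N+C\lambda^{-7}(\delta[u]_1+\|h\|_\infty).
\]
Fix $\lambda$ small and then take $\delta$ small, so that
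\begin{equation}\label{step}
[u-\ell]_\lambda\le\tfrac\lambda2[u]_1+C\|h\|_\infty .
\end{equation}

\emph{Step 2. Iteration.}
Let $r_n=\lambda^n$ and $\ell_0=0$. Given $\ell_n=p_n+q_n\cdot v$, the function $u-\ell_n$ solves
the same equation with source $h+(\nabla\cdot a+b)\cdot q_n$. This is where the bound on
$\nabla\cdot a$ is used. Therefore
\[
u_n(t,x,v)=r_n^{-1}(u-\ell_n)(r_n^2t,r_n^3x,r_nv)
\]
satisfies the hypotheses of the lemma, with a source bounded by
$H_n=r_n(\|h\|_\infty+\delta|q_n|)$. Step 1, applied to $u_n$, gives $p+q\cdot v$, and we put
$\ell_{n+1}=\ell_n+r_np+q\cdot v$. With $e_n=[u_n]_1=r_n^{-1}[u-\ell_n]_{r_n}$, we obtain
\[
e_{n+1}\le\tfrac12e_n+CH_n,\qquad r_n^{-1}|p_{n+1}-p_n|+|q_{n+1}-q_n|\le C(e_n+H_n).
\]
Summing these inequalities,
\[
\max_{n\le m+1}|q_n|\le C\sum_{n\le m}(e_n+H_n)\le C_1\Big(N+\delta\max_{n\le m}|q_n|\Big).
\]
Take $\delta\le1/(2C_1)$. Then $|q_n|+e_n\le CN$ for all $n$, and $p_n$ converges to a limit
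$\bar p$ with $|p_n-\bar p|\le CNr_n$. Hence
\begin{equation}\label{camp}
|\bar p|\le CN,\qquad [u-\bar p]_r\le CNr\quad(0<r\le1).
\end{equation}

\emph{Step 3. Conclusion.}
For $z_0=(t_0,x_0,v_0)\in Q_{1/2}$, let $Q_r(z_0)$ be the image of $Q_r$ under
$(t,x,v)\mapsto(t_0+t,x_0+x+tv_0,v_0+v)$. This map commutes with $Y$, and
$Q_{1/2}(z_0)\subset Q_1$. So \eqref{camp}, rescaled by $1/2$, gives a number $\bar p(z_0)=O(N)$ such
that $u-\bar p(z_0)$ has quadratic mean at most $CNr$ on $Q_r(z_0)$, for all $r\le1/2$. The averages
of $u$ over $Q_r(z_0)$ thus converge to $\bar p(z_0)$ as $r\to0$. They also converge to $u$ in
$L^2(Q_{1/2})$, so $\bar p=u$ almost everywhere.

For $z_1,z_2\in Q_{1/2}$ with $t_1\le t_2$, put
\[
r=\max\big\{|t_1-t_2|^{1/2},\ |x_1-x_2-(t_1-t_2)v_2|^{1/3},\ |v_1-v_2|\big\}.
\]
Then $Q_r(z_1)\subset Q_{2r}(z_2)$, so $|\bar p(z_1)-\bar p(z_2)|\le CNr$ if $r\le1/4$. For larger
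$r$ this follows from $|\bar p|\le CN$. Finally, $r\le C|z_1-z_2|^{1/3}$, and $r=|v_1-v_2|$ when
$(t_1,x_1)=(t_2,x_2)$. This gives both bounds.
\end{proof}

\subsection{The estimate for \eqref{lin}}
Given $z_0=(t_0,x_0,v_0)$ and $r>0$, let $A=\sigma(v_0)$ and
\[
\Phi(s,X,V)=\big(t_0+r^2s,\ x_0+r^2sv_0+r^3A^{1/2}X,\ v_0+rA^{1/2}V\big).
\]
The Jacobian of $\Phi$ is $r^{14}\det A\simeq r^{14}w(v_0)^{-5}$. For small $r$, the map $\Phi$ is
injective on $Q_1$, and $|v-v_0|\le Cr\le1$ on the image.

\begin{lemma}\label{loc}
There is an absolute $r_0\in(0,1)$ such that the following holds for $r\le r_0$ and every $z_0$.
If $f,\nabla f\in L^2$ and $Yf=\bar A_gf+h$ on $\Phi(Q_1)$, then $u=f\circ\Phi$ satisfies
\[
\|u\|_{C^{1/3}(Q_{1/2})}+\|\nabla_Vu\|_{L^\infty(Q_{1/2})}
\le C\big(\|u\|_{L^2(Q_1)}+r^2\|h\|_{L^\infty(\Phi(Q_1))}\big).
\]
\end{lemma}

\begin{proof}
The function $u$ solves the equation of Lemma~\ref{lip} with source $r^2h$ and with
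\[
a=A^{-1/2}\sigma_GA^{-1/2},\qquad \nabla_V\cdot a=rA^{-1/2}\beta_G,\qquad b=rA^{-1/2}a_g,
\]
all composed with $\Phi$. By Lemma~\ref{coef}(c),
$|a-I|+|\nabla_V\cdot a|+|b|\le C(\eps+r)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLinf}]
Constants may depend on $\vt$ and $\vt_0$. Let $M=\|f_0\|_{\infty,\vt+\vt_0+5}$ be finite, and set
\[
Z(T)=\sup_{t\le T}\,(1+t)^{\vt_0}\|f(t)\|_{\infty,\vt}.
\]
By Lemma~\ref{growth}, $Z(T)<\infty$ and $Z(1)\le CM$. Since $w^{-2}\in L^2(\R^3)$,
Theorem~\ref{thmL2} gives $\|f(t)\|_{2,\vt+3}\le CM(1+t)^{-\vt_0}$. By Lemma~\ref{coef}(b),(d), the
source $h=c_gf+K_gf$ satisfies $\|h\|_{\infty,\vt}\le C\|f\|_{\infty,\vt}$. For $t_0\ge1$,
Lemma~\ref{loc} therefore yields
\[
w(v_0)^\vt|f(z_0)|\le C\sup_{t_0-1\le t\le t_0}
\big(r^{-6}\|f(t)\|_{2,\vt+3}+r^2\|f(t)\|_{\infty,\vt}\big).
\]
Hence $Z(T)\le Cr^{-6}M+Cr^2Z(T)$. Choose $r\le r_0$ with $Cr^2\le1/2$.
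\end{proof}

\begin{remark}\label{noloss}
If no decay is asked for, no weight is lost: for $\vt\ge5$ and $M=\|f_0\|_{\infty,\vt}$ we have
$\sup_t\|f(t)\|_{\infty,\vt}\le C_\vt M$. Indeed, $|f|\le CM$ by Theorem~\ref{thmLinf}, so
$|K_gf|\le CM\mu^{1/4}$. By Lemma~\ref{coef}, $\psi=\lambda M(1+|v|^2)^{-\vt/2}$ satisfies
$(\bar A_g+c_g)\psi\le-cw^{-1}\psi$ outside a ball depending only on $\vt$. For large $\lambda$ we have
$\psi\ge|f|$ in that ball and $cw^{-1}\psi\ge|K_gf|$ everywhere. Then \eqref{mp} applies to
$y=\pm f-\psi$ with $h\le0$ on $\{y>0\}$, and so $|f|\le\psi$.
\end{remark}

\section{H\"older estimate and gradient bound}

\begin{proof}[Proof of Theorem \ref{thmHolder}]
Let $M=\|f_{0t}\|_{\infty,2}+\|f_0\|_{\infty,7}$ be finite. For $t<0$ set $f=g=f_0$. Since $f$ is
continuous in $L^2$ at $t=0$, the equation $Yf=\bar A_gf+h$ holds on $\R\times\T^3\times\R^3$, with
$h=-f_{0t}$ for $t<0$ and $h=c_gf+K_gf$ for $t>0$. By Theorem~\ref{thmLinf},
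$|f|+|h|\le CMw^{-2}$. Lemma~\ref{loc} with $r=r_0$ now gives, at every $z_0$ and with
$w_0=w(v_0)$,
\[
\|u\|_{C^{1/3}(Q_{1/2})}+\|\nabla_Vu\|_{L^\infty(Q_{1/2})}\le CMw_0^{-2}.
\]
As $|A^{-1/2}|\le Cw_0^{3/2}$ and the sets $\Phi(Q_{1/2})$ cover $\Omega$, we get $|D_vf|\le CM$.

Now let $z=(t,x,v)$ with $t\le t_0$ and $|z-z_0|\le1$. Then $Z=\Phi^{-1}(z)$ satisfies
$|Z|\le Cw_0^{5/2}|z-z_0|$. We claim that
\[
|f(z)-f(z_0)|\le CMw_0^{-2}|Z|^{1/3}\le CM|z-z_0|^{1/3}.
\]
If $|Z|<1/8$, then $Z\in\overline{Q_{1/2}}$ and this is the bound on $u$. Otherwise it follows from
$|f|\le CMw^{-2}$, which also handles $|z-z_0|>1$.
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thmU}]
Let $F_j=\mu+\sqrt\mu f_j$ and $U=F_2-F_1$, and choose $M$ with $|U|+|F_2|\le M\sqrt\mu$. By
\eqref{Q}, $U(0)=0$ and
\begin{equation}\label{diff}
YU=\partial_{ij}W_2^{ij}+\partial_iW_1^i,\qquad
W_2=\sigma_{F_1}U+\sigma_UF_2,\qquad W_1=-2(\beta_{F_1}U+\beta_UF_2).
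\end{equation}
Let $\rho\in(0,1/2)$ be an absolute constant, to be fixed below, and let $C'$ denote constants
depending only on $M$ and $\rho$. For $\tau\le1$, let $\|\cdot\|$ be as in Lemma~\ref{kol}, and put
\[
N=\sup_{v_0}\,w(v_0)^4\,\|1_{B_\rho(v_0)}U\|<\infty .
\]
Covering by balls of radius $\rho$ gives
\[
w(v_0)^4\|1_{B_{2\rho}(v_0)}U\|\le CN,\qquad \|U\|+\|U\|_{L^2_{t,x}L^1_v}\le C'N .
\]
The kernels of $\sigma_U$ and $\beta_U$ lie in $L^1+L^\infty$. By Young's inequality,
$\|\mu^{1/4}\sigma_U\|+\|\mu^{1/4}\beta_U\|\le C'N$, and so $\|W_2\|+\|W_1\|\le C'N$.

\emph{Step 1. The velocity average $\sigma_U$ is small compared with $U$.}
Subtract $\Delta U$ from both sides of \eqref{diff}. Then \eqref{K2} gives
$\|\Pi_RU\|\le C'(\tau R^2)^{1/6}N$. Let $\phi_n=\phi1_{|v|\le n}\in L^1$. Since
$|\phi-\phi_n|\le C/n$, Plancherel's theorem gives
\[
\|\mu^{1/4}\sigma_U\|\le C'\Big(\frac1n+\sup_{|\xi|>R}|\hat\phi_n(\xi)|
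+\|\phi_n\|_{L^1}(\tau R^2)^{1/6}\Big)N .
\]
Choose $n$ large, then $R$ large by the Riemann--Lebesgue lemma, and then $\tau$ small. We conclude
that $\|\mu^{1/4}\sigma_U\|\le o(1)N$ as $\tau\to0$, at a rate depending only on $M$ and $\rho$.

\emph{Step 2. Freezing the coefficients.}
Fix $v_0$ and let $A=\sigma(v_0)$. Let $\chi(v)\in[0,1]$ be a translate of a fixed smooth cutoff, equal to
$1$ on $B_\rho(v_0)$ and supported in $B_{2\rho}(v_0)$. By \eqref{diff}, $y=\chi U$ solves the problem
of Lemma~\ref{kol} with
\begin{gather*}
H_2=\chi A^{-1/2}(W_2-AU)A^{-1/2},\qquad H_1=A^{-1/2}(\chi W_1-2W_2\nabla\chi),\\
H_0=W_2:D^2\chi-W_1\cdot\nabla\chi .
\end{gather*}
We estimate the terms containing $F_1$ by Lemma~\ref{coef}(c) with $g=f_1$. For those containing
$F_2$ we use $w(v_0)^4|A^{-1}||F_2|\le CM\mu^{1/4}$ on the support of $\chi$. The result is
\[
w(v_0)^4\|H_2\|\le C(\eps+\rho)N+CM\|\mu^{1/4}\sigma_U\|,\qquad
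w(v_0)^4(\|H_1\|+\|H_0\|)\le C'N .
\]
Apply \eqref{K1} and Step 1, and take the supremum over $v_0$:
\[
N\le C(\eps+\rho)N+o(1)N\qquad(\tau\to0).
\]
This $C$ is absolute, so we may fix $\eps$ and $\rho$ with $C(\eps+\rho)\le1/2$. Then $N=0$ for some
$\tau$ depending only on $M$. Repeating the argument from the times $\tau/2,\tau,3\tau/2,\dots$ gives
$U=0$ on $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Proof of (1).}
Let $\mathcal B=\{g:\|g\|_{L^\infty(\Omega)}\le\eps\}$. It is a closed convex subset of
$\mathcal X=L^2(\Omega;e^{-t}\mu\,dt\,dx\,dv)$. Let $\mathcal Tg$ be the solution of \eqref{lin}. By
Theorem~\ref{thmLinf}, $\|\mathcal Tg\|_{L^\infty(\Omega)}\le C\eps_0$. So $\mathcal T$ maps
$\mathcal B$ into itself if $\eps_0\le\eps$ is small enough. By Lemma~\ref{loc}, the functions
$\mathcal Tg$ are equicontinuous on compact subsets of $\Omega$. Hence $\mathcal T\mathcal B$ is
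relatively compact in $\mathcal X$.

To check continuity, let $g_n\to g$ in $\mathcal B$. Along a subsequence, $\mathcal Tg_n$ converges to
some $f$ in $\mathcal X$ and, by \eqref{m1}, weakly in $L^2(0,T;\cV)$ for each $T$. The coefficients
$\sigma_{\sqrt\mu g_n}$ and $\beta_{\sqrt\mu g_n}$ are uniformly bounded, and they converge in
$L^2_{\rm loc}$ by Young's inequality. We can therefore pass to the limit in \eqref{lin2}, using
\eqref{mom} for the projected term. By the uniqueness in Lemma~\ref{exist}, $f=\mathcal Tg$.

Schauder's fixed point theorem gives $f=\mathcal Tf$. Since $\bP\Gamma(f,f)=0$, this is a weak solution
of \eqref{landau}, and it lies in $C([0,\infty);L^2)$. It is the only one, by Theorem~\ref{thmU}.

\smallskip
\emph{Proof of (2).}
The function $y=-(\sqrt\mu+f)$ lies in $L^2_{\rm loc}([0,\infty);\cV)$. By \eqref{Gamma} and
\eqref{Lparts} it satisfies
\[
Yy=\Gamma(\sqrt\mu+f,y)=\bar A_fy+(c_f-8\pi\mu)y .
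\]
If $y_+(0)=0$, then \eqref{mp} gives $y_+(t)=0$ for all $t$.

\smallskip
\emph{Proof of (3).}
Apply Theorems~\ref{thmL2}, \ref{thmLinf} and \ref{thmHolder} with $g=f$. \qed

\begin{remark}\label{const}
The constant in \eqref{m1} cannot be $C2^{2\vt}$ with $C$ independent of $\vt$. Take
$f_0=v_1v_2\zeta(|v|)$, where $\zeta\ge0$ is a small nonzero bump function. Letting $\vt\to\infty$ in
such a bound would confine the velocity support of $f(t)$ to a fixed ball. Outside that ball the
equation reduces to $K_0f=0$, and by continuity in time $K_0f_0=0$ there. However, as $|v|\to\infty$,
\[
\mu^{-1/2}K_0f_0(v)=-\frac4{|v|^3}\int(v\cdot v')^2\sqrt{\mu(v')}\,f_0(v')\,dv'+O(|v|^{-2}),
\]
and this is not zero for large $v$ in the direction $(1,1,0)$.
\end{remark}

\end{document}
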